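# Extending Representations from a Subgraph: a Short Proof of the Functoriality of Toeplitz Graph Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inclusion of directed graphs induces an injective $*$-homomorphism of Toeplitz graph algebras, and the algebra of a graph is the inductive limit over any directed family of subgraphs exhausting it. A short proof of this theorem of Spielberg is given, for arbitrary graphs. It rests on one observation: a representation of the algebra of a subgraph, once suitably enlarged, extends to the whole graph. No gauge action, AF core, amenability or uniqueness theorem is used. The same proof applies to separated graphs.

## Introduction.

The algebras of Cuntz and Krieger [6] are now defined for all directed graphs, and questions about an infinite graph are often settled by passing to its finite subgraphs. Raeburn and Szymański [14] gave one way of doing this. Spielberg [16] gave another, by attaching an algebra $\mathcal{TO}(E,S)$ to a graph $E$ and a set $S$ of vertices at which the Cuntz–Krieger relation is imposed. His main result ([16], Theorems 2.34 and 2.35) says that each subgraph $F$ gives an embedding $\mathcal{TO}(F,S_F)\to\mathcal{TO}(E,S)$, and that $\mathcal{TO}(E,S)$ is the inductive limit over any directed exhausting family of subgraphs. The difficulty lies in the injectivity.

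The proof in [16] constructs a boundary functor for trees, compares regular representations of groupoids, and shows that the full and reduced algebras coincide by proving that the kernel of a cocycle is AF. The shortest proof known to us applies the gauge-invariant uniqueness theorem instead (see [4] and [11], Example 3.8 and Theorem 3.11; a short proof of that theorem is in [9]). This route has three parts. One averages over the gauge action to get a faithful expectation, analyzes the fixed-point algebra, and constructs a representation to check that the vertex and gap projections are nonzero.

We show that the last part is enough by itself. A familiar way to construct such a representation is to put a large Hilbert space at each vertex and cut it into pieces, one for each outgoing edge. This construction can start from operators already given on a subgraph, provided that they leave enough room, and adding a direct summand makes room. So every representation of $\mathcal{TO}(F,S_F)$ is a summand of the restriction of a representation of $\mathcal{TO}(E,S)$, and injectivity follows.

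Section 1 contains the whole proof, with the algebras defined by generators and relations, as is now customary ([5], [11]). In [16] they are defined by groupoids, so in section 2 we prove directly that the two definitions agree. Thus no result of [16] is assumed. In section 3 we apply the argument to separated graphs, for which gauge-invariant uniqueness is false. We do not revisit the results of [16] on ideals and pure infiniteness.

The ingredients have precedents. The cutting construction is folklore; see [13], Chapter 1, and [8] for an algebraic version with arbitrary cardinals. Proving that a universal algebra embeds by extending its representations is a standard method for full free products [3]. Dilations of Toeplitz–Cuntz–Krieger families over a fixed graph are studied in [7]. Section 2 is a condensed form of the arguments in [10] and [16], Theorems 2.19 and 2.20. What we have not found elsewhere is the use of the cutting construction relative to a subgraph, in place of a uniqueness theorem.

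A *graph* $E$ has a set $E^0$ of vertices, a set $E^1$ of directed edges (written $E^1_+$ in [16]), and origin and terminus maps $o,t:E^1\to E^0$. These sets may have any cardinality, and may be empty. We put
$$\Delta_E(v)=\{e\in E^1\mid o(e)=v\},\qquad \Sigma(E)=\{v\in E^0\mid 0<\#\Delta_E(v)<\infty\}.$$
The dimension of a Hilbert space is the cardinality of an orthonormal basis.

## 1. Extension from a Subgraph.

Throughout this section $E$ is a graph and $S\subseteq\Sigma(E)$.

**Definition 1.1.** An *$(E,S)$-family* in a $C^*$-algebra consists of mutually orthogonal projections $\{P_v\}_{v\in E^0}$ and partial isometries $\{T_e\}_{e\in E^1}$ such that

(i) $T_e^*T_e=P_{t(e)}$ for $e\in E^1$;

(ii) for $v\in E^0$, the projections $T_eT_e^*$, $e\in\Delta_E(v)$, are mutually orthogonal and dominated by $P_v$;

(iii) $P_v=\sum_{e\in\Delta_E(v)}T_eT_e^*$ for $v\in S$.

We let $\mathcal{TO}(E,S)$ be the $C^*$-algebra generated by a universal $(E,S)$-family $\{p_v,s_e\}$. It exists because the relations force the generators to have norm at most one. The graph algebra is $\mathcal O(E)=\mathcal{TO}(E,\Sigma(E))$.

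For a family on a Hilbert space $H$ we write $H_v=P_vH$, and we call
$$D_v=H_v\ominus\bigoplus_{e\in\Delta_E(v)}T_eH$$
the *gap* at $v$. Conditions (i) and (ii) say that the $T_e$ map the spaces $H_{t(e)}$ isometrically onto mutually orthogonal subspaces of the spaces $H_{o(e)}$. Condition (iii) says that $D_v=0$ for $v\in S$.

**Definition 1.2.** For a subgraph $F\subseteq E$, let
$$S_F=\{v\in S\mid \Delta_E(v)\subseteq F^1\}.$$

Every vertex of $S$ emits an edge, so $S_F\subseteq F^0$. For $v\in S_F$ we have $\Delta_F(v)=\Delta_E(v)$. Hence $S_F\subseteq\Sigma(F)$, and every $(E,S)$-family restricts to an $(F,S_F)$-family. This gives a $*$-homomorphism
$$\iota_F:\mathcal{TO}(F,S_F)\to\mathcal{TO}(E,S),\qquad p_v\mapsto p_v,\quad s_e\mapsto s_e .$$

**Definition 1.3.** Let $\kappa$ be an infinite cardinal. An $(E,S)$-family on a Hilbert space is *$\kappa$-large* if $\dim H_v=\kappa$ for all $v\in E^0$, and $\dim D_v=\kappa$ for all $v\in E^0\setminus S$.

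**Lemma 1.4.** *Let $F\subseteq E$, and let $\kappa\ge\#E^1$ be infinite. Every $\kappa$-large $(F,S_F)$-family on a Hilbert space $H$ extends to a $\kappa$-large $(E,S)$-family on a Hilbert space $K\supseteq H$, the given operators being set equal to zero on $K\ominus H$.*

*Proof.* For $v\in F^0$, let $H_v$ and $D_v$ be the spaces of the given family. For $v\in E^0\setminus F^0$, choose a new Hilbert space $H_v$ of dimension $\kappa$, and put $D_v=H_v$. Let $K$ be the direct sum of $H$ and the new spaces, and let $P_v$ be the projection of $K$ onto $H_v$.

Let $v\in E^0\setminus S_F$, so that $\dim D_v=\kappa$. Let $I_v$ be the set $\Delta_E(v)\setminus F^1$, with one extra element $*$ adjoined if $v\notin S$. By the definition of $S_F$, the set $I_v$ is nonempty. Since also $\#I_v\le\kappa$, we can write
$$D_v=\bigoplus_{i\in I_v}D_{v,i},\qquad \dim D_{v,i}=\kappa .$$
If $e\in E^1\setminus F^1$, then $o(e)\notin S_F$. We let $T_e$ be any partial isometry with initial space $H_{t(e)}$ and final space $D_{o(e),e}$. There is one, since both spaces have dimension $\kappa$.

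Conditions (i) and (ii) hold by construction. At $v\in S_F$ the gap was zero and no edge has been added. At $v\in S\setminus S_F$ the new edges fill $D_v$, so the gap becomes zero. At $v\notin S$ the gap becomes $D_{v,*}$, which has dimension $\kappa$. ∎

**Theorem 1.5.** *Let $E$ be a graph, $S\subseteq\Sigma(E)$, and $F$ any subgraph of $E$. Then $\iota_F:\mathcal{TO}(F,S_F)\to\mathcal{TO}(E,S)$ is injective.*

*Proof.* Let $\pi$ be a faithful representation of $\mathcal{TO}(F,S_F)$ on a Hilbert space $H$. Choose an infinite cardinal $\kappa\ge\max(\dim H,\#E^1)$.

Lemma 1.4, applied to the empty subgraph of $F$, gives a $\kappa$-large $(F,S_F)$-family, and hence a representation $\pi'$ of $\mathcal{TO}(F,S_F)$. Vertex spaces and gaps add under direct sums, and $\dim H\le\kappa$. So the family of $\pi\oplus\pi'$ is also $\kappa$-large.

Lemma 1.4, applied to $F\subseteq E$, now gives a representation $\sigma$ of $\mathcal{TO}(E,S)$ such that
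$$\sigma\circ\iota_F=\pi\oplus\pi'\oplus0$$
on the generators, and hence everywhere. The right side is faithful, so $\iota_F$ is injective. ∎

**Theorem 1.6.** *Let $E$ be a graph and $S\subseteq\Sigma(E)$. Let $\mathcal W$ be a family of subgraphs, directed by inclusion, such that every vertex and every edge of $E$ lies in some member of $\mathcal W$. Then the algebras $\mathcal{TO}(F,S_F)$, $F\in\mathcal W$, form an inductive system with injective connecting maps, and the maps $\iota_F$ induce an isomorphism*
$$\varinjlim_{F\in\mathcal W}\mathcal{TO}(F,S_F)\cong\mathcal{TO}(E,S).$$

*Proof.* Let $F\subseteq F'\subseteq E$. Since $S_F\subseteq S_{F'}$, and $\Delta_{F'}(v)=\Delta_E(v)$ for $v\in S_{F'}$, we have $(S_{F'})_F=S_F$. Theorem 1.5 therefore gives an embedding $\mathcal{TO}(F,S_F)\to\mathcal{TO}(F',S_{F'})$. These embeddings preserve generators, so they are compatible with composition and with the maps $\iota_F$.

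Each $\iota_F$ is isometric, so the induced map on the inductive limit is isometric. Its range contains all the generators of $\mathcal{TO}(E,S)$, so it is onto. ∎

## 2. Comparison with the Groupoid Definition.

We first restate Definition 2.17 of [16] in terms of paths. Let $E^*$ be the set of finite directed paths, the vertices being the paths of length zero. Let $X$ consist of the infinite directed paths together with the finite directed paths whose terminus is not in $S$. For $\alpha\in E^*$, let $Z(\alpha)$ be the set of paths in $X$ that begin with $\alpha$. We give $X$ the topology generated by the sets $Z(\alpha)$ and their complements.

**Remark 2.1.** Consider the following conditions on a function $\omega:E^*\to\{0,1\}$.

(a) $\omega(\alpha)\omega(\beta)=\omega(\beta)$ if $\beta$ begins with $\alpha$, and $\omega(\alpha)\omega(\beta)=0$ if neither path begins with the other.

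(b) $\omega(\alpha)=\sum_{e\in\Delta_E(t(\alpha))}\omega(\alpha e)$ if $t(\alpha)\in S$.

For nonzero $\omega$, condition (a) says that the support of $\omega$ is the set of finite initial segments of a single path $x$. Condition (b) then says that $x\in X$. So the nonzero solutions are exactly the functions $\alpha\mapsto\chi_{Z(\alpha)}(x)$, for $x\in X$.

The set of all solutions is closed in $\{0,1\}^{E^*}$. Hence $X$ is locally compact Hausdorff, and each $Z(\alpha)$ is compact-open. By the Stone–Weierstrass theorem, the functions $\chi_{Z(\alpha)}$ span a dense subspace of $C_0(X)$.

Let $G$ be the fundamental groupoid of $E$, with the discrete topology. Its elements are the finite reduced paths made of edges and reversed edges. It acts on finite and infinite reduced paths by concatenation and cancellation. The *Toeplitz graph groupoid* is
$$\mathcal G=\{(g,x)\in G\times X\mid t(g)=o(x),\ gx\in X\},$$
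with the relative product topology, and with operations $(g,hx)(h,x)=(gh,x)$ and $(g,x)^{-1}=(g^{-1},gx)$. We identify its unit space with $X$. The algebra defined in [16] is $C^*(\mathcal G)$, the completion of the convolution algebra $C_c(\mathcal G)$ in its largest $C^*$-norm (see [12], [15]).

By a *pair* we mean $(\alpha,\beta)\in E^*\times E^*$ with $t(\alpha)=t(\beta)$. Each pair gives a compact-open bisection
$$Z(\alpha,\beta)=\{\alpha\beta^{-1}\}\times Z(\beta)\subseteq\mathcal G,$$
which carries $\beta y$ to $\alpha y$. A pair is *reduced* if its two paths do not end in the same edge. Every pair has the form $(\alpha\gamma,\beta\gamma)$ with $(\alpha,\beta)$ reduced.

Given $(g,x)\in\mathcal G$, write $x=\beta y$, where $\beta$ is the part of $x$ that cancels in the product $gx$. Then $g$ is a reduced word $\alpha\beta^{-1}$, and $\alpha$ is directed because $gx=\alpha y$ is. A reduced pair can be read off from the word $\alpha\beta^{-1}$, so
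$$\mathcal G=\bigsqcup_{(\alpha,\beta)\text{ reduced}}Z(\alpha,\beta).$$
For $f\in C_c(\mathcal G)$ and $(\alpha,\beta)$ reduced, let $f_{\alpha,\beta}=f(\alpha\beta^{-1},\cdot)\in C(Z(\beta))\subseteq C_0(X)$. Only finitely many of these functions are nonzero, and we put
$$\|f\|_1=\sum_{(\alpha,\beta)\text{ reduced}}\|f_{\alpha,\beta}\|_\infty .$$
The formulas
$$(ff')(k,x)=\sum_{gh=k}f(g,hx)f'(h,x),\qquad f^*(g,x)=\overline{f(g^{-1},gx)}$$
show that this norm is submultiplicative and that $\|f^*\|_1=\|f\|_1$. It also dominates the $C^*$-norm. Indeed, if $f$ is supported in one set $Z(\alpha,\beta)$, then $f^*f$ lies in the $C^*$-algebra $C(Z(\beta))$, and so $\|f\|^2=\|f^*f\|\le\|f\|_\infty^2$.

In $\mathcal{TO}(E,S)$ we write $s_\alpha=s_{e_1}\cdots s_{e_n}$ for $\alpha=e_1\cdots e_n$, and $s_v=p_v$. By Definition 1.1, the product $s_\beta^*s_\gamma$ equals $s_\delta$ if $\gamma=\beta\delta$, equals $s_\delta^*$ if $\beta=\gamma\delta$, and is zero otherwise. Hence
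$$A_0=\operatorname{span}\{s_\alpha s_\beta^*\mid(\alpha,\beta)\text{ a pair}\}$$
is a dense $*$-subalgebra.

**Lemma 2.2.** *There is a linear contraction $\rho:C_0(X)\to\mathcal{TO}(E,S)$ such that $\rho(\chi_{Z(\alpha)})=s_\alpha s_\alpha^*$ for all $\alpha\in E^*$.*

*Proof.* The projections $q_\alpha=s_\alpha s_\alpha^*$ commute, and they satisfy (a) and (b) of Remark 2.1 in place of $\omega(\alpha)$. So for each character $\tau$ of the $C^*$-algebra they generate, there is $x\in X$ with $\tau(q_\alpha)=\chi_{Z(\alpha)}(x)$ for all $\alpha$. For finite sums it follows that
$$\Bigl\|\sum c_\alpha q_\alpha\Bigr\|=\sup_\tau\Bigl|\sum c_\alpha\tau(q_\alpha)\Bigr|\le\Bigl\|\sum c_\alpha\chi_{Z(\alpha)}\Bigr\|_\infty .$$
Thus $\rho$ is well defined and contractive on a dense subspace of $C_0(X)$. ∎

**Theorem 2.3.** *There is an isomorphism $\varphi:\mathcal{TO}(E,S)\to C^*(\mathcal G)$ such that $\varphi(s_\alpha s_\beta^*)=\chi_{Z(\alpha,\beta)}$ for every pair $(\alpha,\beta)$.*

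*Proof.* For compact-open bisections $U$ and $V$ we have $\chi_U\chi_V=\chi_{UV}$ and $\chi_U^*=\chi_{U^{-1}}$. So $\chi_{Z(e,t(e))}$ is a partial isometry with initial projection $\chi_{Z(t(e))}$ and final projection $\chi_{Z(e)}$. The sets $Z(v)$ are disjoint. The sets $Z(e)$, $e\in\Delta_E(v)$, are disjoint subsets of $Z(v)$, and they cover $Z(v)$ when $v\in S$. Thus $\{\chi_{Z(v)},\chi_{Z(e,t(e))}\}$ is an $(E,S)$-family. It defines a $*$-homomorphism $\varphi$, and multiplying bisections gives $\varphi(s_\alpha s_\beta^*)=\chi_{Z(\alpha,\beta)}$.

By Remark 2.1, the functions $\chi_{Z(\beta\gamma)}$, as $\gamma$ varies, span a dense subspace of $C(Z(\beta))$. Hence $\varphi(A_0)$ is $\|\cdot\|_1$-dense in $C_c(\mathcal G)$. In particular $\varphi$ is onto.

Define a linear map $\psi:C_c(\mathcal G)\to\mathcal{TO}(E,S)$ by
$$\psi(f)=\sum_{(\alpha,\beta)\text{ reduced}}s_\alpha s_\beta^*\,\rho(f_{\alpha,\beta}).$$
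Then $\|\psi(f)\|\le\|f\|_1$. For a reduced pair $(\alpha,\beta)$ and a path $\gamma\in E^*$ starting at $t(\beta)$, we have
$$\psi(\chi_{Z(\alpha\gamma,\beta\gamma)})=s_\alpha s_\beta^*\,s_{\beta\gamma}s_{\beta\gamma}^*=s_{\alpha\gamma}s_{\beta\gamma}^* .$$
So $\psi\circ\varphi$ is the identity on $A_0$. It follows that $\psi$ is a $*$-homomorphism on $\varphi(A_0)$, and then on all of $C_c(\mathcal G)$ by $\|\cdot\|_1$-continuity. Therefore $\psi$ extends to a $*$-homomorphism on $C^*(\mathcal G)$. The extension is a left inverse of $\varphi$, so $\varphi$ is injective. ∎

**Corollary 2.4.** *Theorems 1.5 and 1.6 hold for the $C^*$-algebras of the Toeplitz graph groupoids. For paths $\alpha,\beta$ in $F$, the embedding carries the function $\chi_{Z(\alpha,\beta)}$ formed in $F$ to the corresponding function formed in $E$.* ∎

This is the full content of Theorems 2.34 and 2.35 of [16].

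## 3. Separated Graphs.

The proof of Lemma 1.4 treats each vertex independently of the others. It can equally well treat several groups of edges at one vertex.

**Definition 3.1.** (cf. [1], [2]) A *separated graph* $(E,C)$ is a graph $E$ with a partition $C$ of $E^1$ into nonempty *blocks*, where the edges of each block $Y$ have a common origin $o(Y)$. Let $S$ be a set of finite blocks. An *$(E,C,S)$-family* is defined as in Definition 1.1, with (ii) and (iii) replaced by

(ii′) for $Y\in C$, the projections $T_eT_e^*$, $e\in Y$, are mutually orthogonal and dominated by $P_{o(Y)}$;

(iii′) $P_{o(Y)}=\sum_{e\in Y}T_eT_e^*$ for $Y\in S$.

We let $C^*(E,C,S)$ be the universal $C^*$-algebra. For a subgraph $F\subseteq E$ we put
$$C_F=\{Y\cap F^1\mid Y\in C\}\setminus\{\emptyset\},\qquad S_F=\{Y\in S\mid Y\subseteq F^1\}.$$

When $S$ contains all the finite blocks, this is the full algebra $C^*(E,C)$ of Ara and Goodearl. For finitely separated graphs, they show that it defines a continuous functor ([1], Proposition 1.6) and that the *reduced* algebras of complete subobjects embed ([1], Lemmas 3.6 and 3.7).

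Gauge-invariant uniqueness fails in this setting. One vertex with two loops, each forming a block, gives $C^*(\mathbb F_2)$. The quotient map onto $C^*_r(\mathbb F_2)$ is unital and gauge-equivariant, but is not injective.

**Theorem 3.2.** *For every subgraph $F\subseteq E$, the canonical map $C^*(F,C_F,S_F)\to C^*(E,C,S)$ is injective. If $\mathcal W$ is as in Theorem 1.6, then $C^*(E,C,S)\cong\varinjlim_{F\in\mathcal W}C^*(F,C_F,S_F)$.*

*Proof.* Define the gap at a block $Y$ to be $H_{o(Y)}\ominus\bigoplus_{e\in Y}T_eH$. Call a family $\kappa$-large if its vertex spaces, and its gaps at the blocks outside $S$, all have dimension $\kappa$. We prove the analogue of Lemma 1.4.

Let $\kappa\ge\#E^1$ be infinite. Given a $\kappa$-large $(F,C_F,S_F)$-family, adjoin a space $H_v$ of dimension $\kappa$ for each new vertex. For $Y\in C\setminus S_F$, the space
$$D_Y=H_{o(Y)}\ominus\bigoplus_{e\in Y\cap F^1}T_eH$$
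has dimension $\kappa$. Indeed, it is either all of $H_{o(Y)}$ or the gap at the block $Y\cap F^1\in C_F\setminus S_F$.

Let $I_Y$ be $Y\setminus F^1$, with an extra element adjoined if $Y\notin S$. This set is nonempty, so we can split $D_Y$ into subspaces of dimension $\kappa$ indexed by $I_Y$. For $e\in Y\setminus F^1$, let $T_e$ map $H_{t(e)}$ isometrically onto the subspace indexed by $e$. No relation connects the ranges of edges in different blocks, so the result is a $\kappa$-large $(E,C,S)$-family.

The proofs of Theorems 1.5 and 1.6 now apply unchanged, since $(C_{F'})_F=C_F$ and $(S_{F'})_F=S_F$ whenever $F\subseteq F'\subseteq E$. ∎
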